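\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\M}{\mathcal M}
\newcommand{\Mreg}{\mathcal M_{\mathrm{reg}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\SL}{\Sigma_\Lambda}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Trans}{\mathrm{Trans}}
\newcommand{\sgn}{\operatorname{sgn}}
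\newcommand{\ve}{\varepsilon}

\title{The entropy of saturated sets for all geometric Lorenz attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the topological entropy of every saturated set $G_\cK$ of every geometric Lorenz attractor of a $C^1$ vector field. The answer is a max--min principle built from the upper semicontinuous envelope of the entropy of the measures that do not charge the singularity $\sigma$. The formula $\htop(G_\cK)=\inf_{\mu\in\cK}h_\mu$ was known for generic vector fields. We show that it holds for all $\cK$ if and only if the empirical measures of an unstable separatrix accumulate on $\delta_\sigma$. In a standard model family this happens on a residual set of parameters of Lebesgue measure zero. When the separatrices recur slowly to $\sigma$, we give a closed formula for the entropy of sets of generic points. It shows that a measure of positive entropy can have a dense set of generic points of entropy zero.
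\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem of multifractal analysis is to measure the set of orbits with prescribed long-time statistics. Let $\Phi=(\phi_t)$ be a continuous flow on a compact metric space $\Lambda$, and let $\M(\Phi,\Lambda)$ be its space of invariant probability measures. Write $V(z)$ for the set of limit points, as $t\to\infty$, of the \emph{empirical measures}
\[
\cE_t(z)=\frac1t\int_0^t\delta_{\phi_sz}\,ds .
\]
Throughout, $\cK$ is a nonempty compact connected subset of $\M(\Phi,\Lambda)$, and $G_\cK=\{z\in\Lambda:V(z)=\cK\}$ is its \emph{saturated set}. The points of $G_\mu=G_{\{\mu\}}$ are the \emph{generic points} of $\mu$. We write $\Trans$ for the set of points whose $\omega$-limit set is $\Lambda$, and $h_\mu$ for $h_\mu(\phi_1)$.

Bowen \cite{Bowen} defined the topological entropy of noncompact sets, and his estimates give $\htop(G_\cK)\le\inf_{\mu\in\cK}h_\mu$. Pfister and Sullivan \cite{PS} proved equality for maps with a weak form of specification and uniform separation. Huang, Tian and Wang \cite{HTW} added transitivity, which leads to the formula
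\begin{equation}\label{eq:PS}
\htop(G_\cK\cap\Trans\cap U)=\inf_{\mu\in\cK}h_\mu\qquad\text{for every open set $U$ meeting $\Lambda$.}
\end{equation}

Geometric Lorenz attractors \cite{ABS,GW,Williams} contain a singularity $\sigma$, and their statistics depend delicately on the vector field. Shi, Tian and Wang \cite{STW} showed that periodic measures are dense in $\M(\Phi,\Lambda)$ for a $C^r$-residual set of vector fields, $r\ge2$, and are not dense for a $C^r$-dense set. Shi, Tian, Varandas and Wang \cite{STVW} developed multifractal analysis in the residual case by horseshoe approximation. Recently Huang, Tian, Wang and Zhao \cite[Theorems A and C]{HTWZ} proved that \eqref{eq:PS} holds for all $\cK$ on a residual set of vector fields. They also found, on a dense set, a measure of positive entropy with no generic point.

These results leave two questions. Which Lorenz attractors satisfy \eqref{eq:PS}? And what is $\htop(G_\cK)$ for the others? We answer both.

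\subsection*{Main results}
Let $\Lambda$ be a geometric Lorenz attractor of a $C^1$ vector field (Definition \ref{def:lorenz}). Let $\lambda_1<\lambda_2<0<\lambda_3$ be the eigenvalues at $\sigma$, and let $f$ be the one-dimensional Lorenz map. Let $z^+$ and $z^-$ be the points where the two unstable separatrices of $\sigma$ first meet the cross-section. Put
\[
\Mreg=\{\nu\in\M(\Phi,\Lambda):\nu(\{\sigma\})=0\},\qquad \cC=\overline{\Mreg},
\]
and for $\mu\in\cC$ put
\[
h^*(\mu)=\inf_{\ve>0}\,\sup\{h_\nu:\nu\in\Mreg,\ \|\nu-\mu\|<\ve\}.
\]
Here $\|\cdot\|$ is a norm that induces the weak* topology.

An orbit that passes very close to $\sigma$ must then follow a separatrix for a long time. We cut orbits at the \emph{free times}, when no such constraint is pending, and call the pieces \emph{excursions}. The \emph{profile} of an orbit piece of duration $t$ starting at $z$ is the curve $u\mapsto u\,\cE_{ut}(z)$, $0\le u\le1$. Let $\Gamma$ be the set of limit profiles of long excursions (Definition \ref{def:free}). For $\mu\in\cC$, $s\ge0$ and $\gamma\in\Gamma$, we call
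\[
\fa(u)=\frac{\mu+s\gamma(u)}{1+su},\quad 0\le u\le1,\qquad\text{an \emph{arc} of \emph{capacity} }\ \frac{h^*(\mu)}{1+s}.
\]
For $s=0$ the arc is constant and no $\gamma$ is needed. An arc is the path of the empirical measure of an orbit that has settled at $\mu$ and then makes an excursion of relative length $s$.

We say that $\cK$ is \emph{$h$-traceable} if, for every $\ve>0$, it contains finitely many arcs of capacity at least $h$ with two properties. Their union is $\ve$-dense in $\cK$, and in some cyclic order each arc ends within $\ve$ of the start of the next. Define
\[
\cH(\cK)=\sup\{h>0:\cK\text{ is $h$-traceable}\},\qquad\sup\emptyset=0 .
\]

\begin{theoremx}\label{thm:A}
Let $\Lambda$ be any geometric Lorenz attractor. For every nonempty compact connected $\cK\subseteq\M(\Phi,\Lambda)$ and every open set $U$ meeting $\Lambda$,
\[
\htop(G_\cK\cap\Trans\cap U)=\htop(G_\cK)=\cH(\cK).
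\]
Moreover, the following hold.
\begin{enumerate}
\item If $\cK\subseteq\cC$, then $G_\cK\cap\Trans\cap U\ne\emptyset$. If $\cK\cap\cC=\emptyset$ and $\cK\ne\{\delta_\sigma\}$, then $G_\cK=\emptyset$.
\item A measure $\mu\neq\delta_\sigma$ has a generic point if and only if $\mu\in\cC$. For $\mu\in\cC$ we have $\htop(G_\mu)=h^*(\mu)$.
\item If $\cK\subseteq\Mreg$, then \eqref{eq:PS} holds.
\end{enumerate}
\end{theoremx}

The second theorem replaces the residual set of \cite[Theorem A]{HTWZ} by an exact condition on two orbits.

\begin{theoremx}\label{thm:B}
For every geometric Lorenz attractor the following are equivalent.
\begin{enumerate}
\item[(a)] Formula \eqref{eq:PS} holds for every nonempty compact connected $\cK\subseteq\M(\Phi,\Lambda)$.
\item[(b)] Every invariant measure has a generic point.
\item[(c)] Periodic measures are dense in $\M(\Phi,\Lambda)$.
\item[(d)] $\delta_\sigma\in V(z^+)\cup V(z^-)$.
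\item[(e)] For $v=1$ or $v=-1$, the orbit of $v$ under $f$ hits $0$, or $\sup_n\frac1n\sum_{j<n}\bigl|\log|f^j(v)|\bigr|=\infty$.
\end{enumerate}
If they fail, some measure of positive entropy has no generic point.
\end{theoremx}

Condition (c) holds generically by \cite{STW}. Condition (d) fails when both separatrices converge to a periodic orbit. So Theorem \ref{thm:B} covers both results of \cite{HTWZ} quoted above.

When the separatrices recur slowly, $\cC$ and $h^*$ can be written down. Let $\chi(\xi)>0$ be the mean rate of area expansion along the center-unstable bundle for $\xi\in\M(\Phi,\Lambda)$. Extend entropy to finite invariant measures by $h_{a\mu}=ah_\mu$.

\begin{theoremx}\label{thm:C}
Suppose that $V(z^+)\cup V(z^-)\subseteq\Mreg$. Let $\cZ$ be the closed convex hull of the measures
\[
\zeta_\xi=\delta_\sigma+\frac{|\lambda_2|}{\chi(\xi)}\,\xi,\qquad\xi\in V(z^+)\cup V(z^-).
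\]
Let $\mu\ne\delta_\sigma$ be invariant and put $\theta=\mu(\{\sigma\})$. Then $G_\mu\neq\emptyset$ if and only if $\theta\zeta\le\mu$ for some $\zeta\in\cZ$. In that case
\[
\htop(G_\mu)=h_\mu-\theta\min\{h_\zeta:\zeta\in\cZ,\ \theta\zeta\le\mu\}.
\]
\end{theoremx}

For example, suppose that both separatrices are generic for one measure $\xi\in\Mreg$ satisfying Pesin's formula $h_\xi=\chi(\xi)$. Then $\htop(G_\mu)=h_\mu-|\lambda_2|\,\mu(\{\sigma\})$ for every $\mu\in\cC$.

The last theorem shows that the generic behavior can be exceptional in the sense of measure. The attractors in it are provided by the classical construction \cite{GW,AP}.

\begin{theoremx}\label{thm:D}
Fix $\alpha\in[0.95,1)$. For $\beta\in(1.8,2)$, let $\Lambda_\beta$ be a geometric Lorenz attractor with Lorenz map $f_\beta(x)=\sgn(x)(\beta|x|^\alpha-1)$.
\begin{enumerate}
\item The set of $\beta$ for which \eqref{eq:PS} holds for all $\cK$ is residual and has Lebesgue measure zero.
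\item For some $\beta$ there is an invariant measure $\mu$ such that $G_\mu$ is dense and $\htop(G_\mu)=0<h_\mu$.
\end{enumerate}
\end{theoremx}

Two matters are not settled here. We do not treat the higher-dimensional attractors of \cite[Theorem B]{HTWZ}. And when $\cH(\cK)=0$ and $\cK$ meets both $\cC$ and its complement, we do not decide whether $G_\cK$ is empty.

\subsection*{Novelty and main difficulties}
\emph{(i) Horseshoes do not see all orbits.} The approach of \cite{STVW,HTWZ} approximates measures inside horseshoes, and it is well suited to Theorem \ref{thm:A}(3). It cannot reach measures outside $\cC$, and it gives no upper bound below Bowen's. We instead glue orbit segments at free times. The construction follows the scheme of \cite{PS,HTW}, with a single long excursion inserted at each stage. Free and bound periods go back to Benedicks and Carleson \cite{BC}, and our free times are a form of the hyperbolic times of \cite{Alves}. Specification on a class of good segments was used for Lorenz attractors in \cite{PYY}.

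\emph{(ii) Excursions take time and carry no entropy.} This gives the matching upper bound. The count adapts Hofbauer's method \cite{Hof} of following the images of cylinders, with a countable partition that also controls flow time. An upper semicontinuous envelope plays a similar role in the large deviation principle of \cite{CRT}.

\emph{(iii) The criterion.} Pedreira and Pinheiro \cite[Theorem B]{PP} proved, for non-flat $C^{1+}$ Lorenz maps, that the failure of (e) bounds the Lyapunov exponents of all invariant measures. They also obtained unbounded exponents for maps with a periodic singularity. We adapt their argument for one implication in Proposition \ref{prop:crit}, and we prove the converse. The tool is a closing lemma at closest returns, which controls flow time. For the interval map alone, density of periodic measures is due to Hofbauer and Raith \cite{HR}. That $\cC$ is the closure of the periodic measures was observed in \cite{STW}, and we recover it below.

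\subsection*{Organization}
Section 2 sets up free times and loops. Sections 3 and 4 prove the upper and lower bounds in terms of an auxiliary function $g$. Section 5 identifies $g$ with $h^*$, proves Theorems \ref{thm:A} and \ref{thm:B}, and computes the entropy of Birkhoff level sets. Section 6 proves Theorems \ref{thm:C} and \ref{thm:D}.

\section{Preliminaries}

\subsection{Entropy for noncompact sets}
For a signed measure $m$, let $\|m\|$ be the supremum of $\int\varphi\,dm$ over $1$-Lipschitz functions with $|\varphi|\le1$. On positive measures this norm equals the total mass and induces the weak* topology. We write $m_t(z)=t\,\cE_t(z)$.

Let $B_t(z,\ve)$ be the set of $z'$ with $d(\phi_sz,\phi_sz')<\ve$ for $0\le s\le t$. Consider the infimum of the $a\ge0$ such that $Z$ has countable covers by balls $B_{t_i}(z_i,\ve)$ with $\inf t_i$ arbitrarily large and $\sum e^{-at_i}$ arbitrarily small. Its limit as $\ve\to0$ is $\htop(Z)$, the Bowen entropy of $Z$ for $\phi_1$. It is monotone, countably stable and invariant under each $\phi_t$. Also
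\begin{equation}\label{eq:sat}
\htop\Bigl(\bigcup_{t\in\mathbb R}\phi_tZ\Bigr)=\htop(Z),
\end{equation}
because $\phi_{[0,1]}B_{t+1}(z,\ve)$ is covered by boundedly many balls $B_t(\cdot,2\ve)$.

\begin{lemma}[{\cite[Theorems 1 and 2]{Bowen}}; see {\cite[Section 3]{HTWZ}} for flows]\label{lem:bowen}
If $\nu$ is invariant and $\nu(Z)=1$, then $\htop(Z)\ge h_\nu$. The set of $z$ such that $V(z)$ contains a measure of entropy at most $a$ has entropy at most $a$.
\end{lemma}

\subsection{Geometric Lorenz attractors}
We use the definition of \cite{STW,HTWZ}.

\begin{definition}\label{def:lorenz}
A \emph{geometric Lorenz attractor} of a $C^1$ vector field $X$ on a closed $3$-manifold is a transitive attracting set $\Lambda$ with the following properties.
\begin{itemize}
\item There is a dominated splitting $E^{ss}\oplus E^{cu}$ over $\Lambda$, with $E^{ss}$ uniformly contracted and area in $E^{cu}$ uniformly expanded.
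\item $\Lambda$ contains one singularity $\sigma$. Its eigenvalues satisfy $\lambda_1<\lambda_2<0<\lambda_3$ and $\lambda_1+\lambda_3<0<\lambda_2+\lambda_3$.
\item An attracting neighborhood contains a cross-section $\Sigma$, identified with $[-1,1]^2$ by a $C^1$ diffeomorphism, with $l:=\{x=0\}=\Sigma\cap W^s_{\mathrm{loc}}(\sigma)$. Every point of the neighborhood outside $W^s_{\mathrm{loc}}(\sigma)$ reaches $\Sigma$ in positive time.
\item The return map on $\Sigma\setminus l$ is $P(x,y)=(f(x),F(x,y))$. Here $xF(x,y)<0$, $\sup|\partial_xF|<1$ and $\sup|\partial_yF|<1$. The map $f$ is $C^1$, with $|f|<1$, $f'>\sqrt2$ and $f(0^\pm)=\mp1$.
\end{itemize}
\end{definition}

Put $\SL=\Sigma\cap\Lambda$, and let $r$ be the return time, with $r=\infty$ on $l$. For $z=(x,y)\in\SL$, write $z_j=(x_j,y_j)=P^jz$ and $t_n(z)=\sum_{j<n}r(z_j)$. We use three standard features of the model; see \cite[Section 3.3]{AP} and \cite[Sections 2.2 and 3.1]{STW}.
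\begin{enumerate}
\item[(L1)] The function $r$ is continuous and at least some $r_0>0$. As $x\to0^\pm$, $P(z)$ tends to $z^\pm$, whose abscissa is $\mp1$. For each $\ve>0$ there is $L$ such that $d(\phi_sz,\sigma)<\ve$ for $L\le s\le r(z)-L$. A point of $\Lambda$ close enough to $\SL$ meets $\Sigma$ in an arbitrarily short positive or negative time.
\item[(L2)] $r(x,y)\sim\bigl|\log|x|\bigr|/\lambda_3$ as $x\to0$, uniformly in $y$.
\item[(L3)] Let $\psi(z)=\frac{d}{dt}\big|_{t=0}\log|\det D\phi_t|_{E^{cu}_z}|$, a continuous function with $\psi(\sigma)=\lambda_2+\lambda_3$. Then $\log(f^n)'(x)=\int\psi\,dm_{t_n(z)}(z)+O(1)$, uniformly in $n$ and $z\in\SL$.
\end{enumerate}
The last two need only $C^1$ regularity. For (L2), take a $C^1$ chart in which $W^s_{\mathrm{loc}}(\sigma)$ is a coordinate plane. The transverse coordinate starts at a size comparable to $|x|$, and $\phi_1$ multiplies it by a factor that tends to $e^{\lambda_3}$ at $\sigma$. For (L3), $DP^n$ stretches the invariant line field $E^{cu}\cap T\Sigma$ by the Jacobian on $E^{cu}$, up to a bounded factor. This line field is nowhere vertical, since area is contracted in the plane spanned by $X$ and the vertical. So the stretch is comparable to $(f^n)'$.

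We have $\chi(\xi)=\int\psi\,d\xi$, which is bounded below by a positive constant. With $\alpha=|\lambda_2|/\lambda_3\in(0,1)$, properties (L1)--(L3) give, as $x\to0^\pm$,
\begin{equation}\label{eq:power}
f'(x)=|x|^{\alpha-1+o(1)},\qquad|f(x)\pm1|=|x|^{\alpha+o(1)}.
\end{equation}
In particular $q:=\inf f'>\sqrt2$. There is also a constant $C_0$ such that, whenever $x'/x\in[\frac12,2]$,
\begin{equation}\label{eq:C0}
\max\bigl\{r(z'),\ \log f'(x'),\ \bigl|\log_2|x|\bigr|\bigr\}\le C_0\,r(z).
\end{equation}

Every $x\in(-1,1)$ has an infinite backward orbit under $f$. Hence every $x\in[-1,1]$ is the abscissa of a point of $\SL$. Every orbit in $\Lambda\setminus W^s(\sigma)$ passes through a point of $\SL$ with $|x|\le\frac12$. Indeed, $f(x)\le x-(1-f(1))$ on $(0,1]$ and $f(\frac12)>-\frac12$, and the negative side is similar.

\subsection{Orbit segments}
A \emph{segment} is a pair $(z,n)$ with $z\in\SL$ and $x_0,\dots,x_{n-1}\ne0$. Its \emph{duration} is $t_n(z)$, its \emph{measure} is $m_{t_n(z)}(z)$, and its \emph{word} is $(\sgn x_j)_{j<n}$. Let $w_t(z)$ be the word of the longest segment from $z$ of duration at most $t$.

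If $(z,n)$ and $(z',n)$ have the same word, then $|x_j-x'_j|\le2q^{j-n}$ and $|y_{j+1}-y'_{j+1}|\le|x_j-x_j'|+\sup|\partial_yF|\,|y_j-y'_j|$. So there are constants $C$ and $\kappa<1$ with
\begin{equation}\label{eq:close}
d(z_j,z'_j)\le C\kappa^{\min(j,\,n-j)},\qquad0\le j\le n.
\end{equation}
We say that $(z',n)$ \emph{shadows} $(z,n)$ if $x'_j/x_j\in[\frac12,2]$ for $0\le j<n$.

\begin{lemma}\label{lem:compare}
For each $\ve>0$ there is $C_\ve$ with the following property. If $(z',n)$ shadows $(z,n)$ and $t=t_n(z)$, then $|t_n(z')-t|\le\ve t+C_\ve$, and $\|m_s(z')-m_s(z)\|\le\ve t+C_\ve$ for $0\le s\le t$.
\end{lemma}

\begin{proof}
Consider the inequality
\[
\|m_{ur(z_j)}(z_j)-m_{ur(z'_j)}(z'_j)\|\le\tfrac\ve2\,r(z_j)\qquad(0\le u\le1).
\]
By (L1) and (L2) it holds when $r(z_j)$ exceeds some $R$, since both measures are then $ur(z_j)\delta_\sigma+o(r(z_j))$. When $r(z_j)\le R$, both points lie in a compact subset of $\Sigma\setminus l$. By uniform continuity and \eqref{eq:close}, the inequality then fails for boundedly many $j$, each with a bounded error.

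Summing gives $\|m_s(z)-m_{s'}(z')\|\le(\ve t+C_\ve)/2$ for $s=t_j(z)+ur(z_j)$ and $s'=t_j(z')+ur(z_j')$. Comparing masses gives the same bound for $|s-s'|=\|m_s(z')-m_{s'}(z')\|$.
\end{proof}

The next lemma converts counts of words into entropy of the flow.

\begin{lemma}\label{lem:words}
\begin{enumerate}
\item Let $s_k\to\infty$, and let $W_k$ be sets of words with $\sum_k\#W_k\,e^{-as_k}<\infty$, where $a\geq0$. The set of $z\in\SL$ with $w_{s_k}(z)\in W_k$ for infinitely many $k$ has entropy at most $a$.
\item There is $\ve_0>0$ such that, if $z,z'\in\SL$ and $z'\in B_{t+1}(z,\ve_0)$, then the sign sequence of $z'$ begins with $w_t(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $\ve,\eta>0$, and let $L$ be given by (L1) for $\ve/2$. It suffices to cover each set $\{z:w_t(z)=w\}$ by $Ce^{\eta t}$ balls $B_{t-L}(\cdot,\ve)$, with $C$ independent of $t$ and $w$. Let $n\le t/r_0$ be the length of $w$.

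There is $\delta>0$ such that two points of this set are $\ve$-close up to time $t-L$ whenever
\begin{equation}\label{eq:match}
d(z_j,z'_j)\le\delta\quad\text{and}\quad|t_j(z)-t_j(z')|\le2\delta\qquad(0\le j\le n).
\end{equation}
Indeed, within time $L$ of a return of either orbit this follows from uniform continuity of the flow. At all other times both orbits are within $\ve/2$ of $\sigma$.

Take $N$ and $R$ large. Choose $\delta'\le\delta$ such that $r$ varies by at most $\delta/N$ between $\delta'$-close points of $\{r\le R\}$. Choose $N'$ with $C\kappa^{N'}\le\delta'$ in \eqref{eq:close}. For each $z$, record:
\begin{itemize}
\item the set $S$ of $j\le n$ such that $N\mid j$ or $r(z_{j-1})>R$;
\item the integers $\lfloor t_j(z)/\delta\rfloor$ for $j\in S$;
\item the position of $z_j$ up to $\delta'$, for $\min(j,n-j)\le N'$.
\end{itemize}
Two points with the same record satisfy \eqref{eq:match}. Now $\#S\le1+t/(r_0N)+t/R$, and the recorded integers form a nondecreasing sequence in $[0,t/\delta]$. So there are at most $Ce^{\eta t}$ records when $N$ and $R$ are large.

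(2) For small $\ve_0$, (L1) pairs off the returns of the two orbits in order, up to time $t$, and paired returns are close. The sign of $x_j$ is determined by which of the disjoint compact sets $P(\{\pm x>0\})\cup\{z^\pm\}$ contains $z_{j+1}$.
\end{proof}

\begin{definition}\label{def:free}
Let $0<c\le\frac12$ and $n\ge1$. The segment $(z,n)$ is \emph{$c$-free}, and $n$ is a \emph{$c$-free time} of $z$, if some interval $J\subseteq[-1+c,1-c]$ containing $x_0$ satisfies
\[
f^j(J)\subseteq[\tfrac12,2]\cdot x_j\quad(0\le j<n),\qquad|f^n(J)|\ge c .
\]
If $n<n'$ are consecutive $c$-free times of $z$, then $(z_n,n'-n)$ is a \emph{$c$-excursion}. We denote by $\Gamma$ the set of uniform limits of profiles of $c$-excursions whose durations tend to infinity. The constant $c$ is arbitrary, but fixed along the sequence.
\end{definition}

\begin{lemma}\label{lem:free}
If $\delta\le|x_j|\le1-\delta$ for $0\le j<n$, then $(z,n)$ is $\delta/2$-free. Every $c$-excursion is $c'$-free, where $c'>0$ depends only on $c$.
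\end{lemma}

\begin{proof}
For the first claim, pull back $[x_n-\delta/2,x_n+\delta/2]$ along the orbit. For the second, let $J$ be the interval for the free time $n'$, and use $f^n(J)$. Since $n$ is $c$-free, $|x_{n-1}|$ is bounded below in terms of $c$. So $f^n(J)$ lies in a compact subset of $(-1,1)$ that depends only on $c$.
\end{proof}

\subsection{Loops}
A \emph{branch} is an interval $A$ with an integer $n$ such that $A,\dots,f^{n-1}(A)$ avoid $0$. The following covering argument is due to Williams \cite{Williams}.

\begin{lemma}\label{lem:cover}
Every open interval contains a branch with image $(f(-1),1)$ and a branch with image $(-1,f(1))$.
\end{lemma}

\begin{proof}
If the current interval $I$ avoids $0$, replace it by $f(I)$. Otherwise let $I'$ be the longer component of $I\setminus\{0\}$. Then $f(I')$ has an endpoint at $\pm1$. If $0\notin f(I')$, replace $I$ by $f^2(I')$, whose length is at least $q^2|I|/2$. Lengths grow geometrically, so at some stage $f(I')$ contains $(-1,0)$ or $(0,1)$. Finally, $f((-1,0))=(f(-1),1)\supset(0,1)$ and $f((0,1))=(-1,f(1))\supset(-1,0)$.
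\end{proof}

Put $Q=[-\frac14,\frac14]$. It lies in both of these images, since $f(1)>\sqrt2-1$ and $f(-1)<1-\sqrt2$. A \emph{loop} is a compact branch $(A,n)$ with $A\subset Q$ and $f^n(A)=Q$. An orbit \emph{runs through} the loop along a segment $(z,n)$ with $x_0\in A$.

Loops can be concatenated freely, and some orbit in $\Lambda$ runs through any given infinite sequence of loops. The return times in one loop are bounded. Every loop contains a periodic orbit, because $f^n$ has a fixed point in $A$ and $P^n$ contracts the vertical segment above it.

\begin{lemma}\label{lem:loop}
For each $c$ there is $\tau(c)$ such that every $c$-free segment $(z,n)$ has a loop $(A,a+n+b)$ with the following property. Every orbit running through the loop makes $a$ returns, then shadows $(z,n)$, then makes $b$ returns. These $a+b$ extra returns take total time at most $\tau(c)$.
\end{lemma}

\begin{proof}
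By Lemma \ref{lem:cover}, $Q$ contains two compact branches with images $[-1+c,0]$ and $[0,1-c]$. The interval $J$ of Definition \ref{def:free} lies in one of these images. Cut $[-1,1]$ into finitely many intervals of length at most $c/3$, and choose in each a compact branch with image $Q$. The interval $f^n(J)$ contains one of them. Compose the three branches. The first and the last come from a finite list that depends only on $c$.
\end{proof}

A \emph{family} is a finite nonempty set $\cL$ of loops with the same $n$ and distinct words. Let $\mu$ be a probability measure. We call $\cL$ a \emph{$(\mu,\ve)$-family of time $T$} if the measure $m$ of every segment running through one of its loops satisfies $\|m-T\mu\|\le\ve T$. Its \emph{rate} is $\frac1T\log\#\cL$. Define
\[
g(\mu)=\inf_{\ve>0}\,\sup\{\text{rates of $(\mu,\ve)$-families}\},\qquad\cC_g=\{\mu:g(\mu)\ge0\},
\]
where the supremum is $-\infty$ if there is no such family. Note that $g\le(\log2)/r_0$.

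Let $N_c(B,k)$ be the number of distinct words of $c$-free segments with duration in $[k,k+1)$ and empirical measure in $B$.

\begin{lemma}\label{lem:g}
\begin{enumerate}
\item The function $g$ is concave and upper semicontinuous.
\item If $a>g(\mu)$ and $c$ is given, then $\mu$ has a neighborhood $B$ with $N_c(B,k)\le e^{ak}$ for all large $k$.
\item For fixed $c$, the empirical measures of $c$-free segments whose durations tend to infinity accumulate only on $\cC_g$.
\item $\cC_g$ is the closure of the set of periodic measures.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A $(\mu',\ve)$-family is a $(\mu,\ve+\|\mu-\mu'\|)$-family, which gives upper semicontinuity. For concavity, concatenate $p_1$ loops from a family for $\mu_1$ with $p_2$ loops from a family for $\mu_2$. The ratio $p_1T_1/(p_2T_2)$ can approximate any positive number.

(2) Choose $\ve>0$ and $a'<a$ such that all $(\mu,\ve)$-families have rate at most $a'$. Let $B$ be the ball of radius $\ve/2$ about $\mu$. For each word counted by $N_c(B,k)$, pick one segment and its loop from Lemma \ref{lem:loop}. Sort these loops into $O(k)$ classes by the three lengths in that lemma. For large $k$, Lemma \ref{lem:compare} shows that each class is a $(\mu,\ve)$-family of time $k$. So $N_c(B,k)=O(ke^{a'k})$.

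(3) Apply (2) with $a=-1$ to $\mu\notin\cC_g$.

(4) Loops contain periodic orbits, so $\cC_g$ lies in the closure of the periodic measures. A periodic orbit of $f$ avoids $0$ and $\pm1$, so Lemma \ref{lem:free} and (3) give the converse.
\end{proof}

We shall prove in Proposition \ref{prop:g} that $\cC_g=\cC$ and $g=h^*$ on $\cC$. Until then, arcs, capacities and traceability are defined with $(\cC_g,g)$ in place of $(\cC,h^*)$.

\section{Upper bounds for the entropy of saturated sets}

\begin{theorem}\label{thm:upper}
For every $h>0$, the set of $z\in\Lambda$ such that $V(z)$ is not $h$-traceable has entropy at most $h$.
\end{theorem}

The proof rests on the fact that excursions carry almost no entropy.

\begin{lemma}\label{lem:count}
For every $\eta>0$ there are $c$ and $C$ with the following property. Let $w$ be a word of length $n\ge0$, and let $t>0$. Consider the points $z\in\SL$ with $|x_0|\le\frac12$ whose sign sequence begins with $w$ and which have no $c$-free time $j>n$ with $t_j(z)<t$. On these points $w_t(z)$ takes at most $Ce^{\eta t}$ values.
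\end{lemma}

\subsection{Reduction to the counting lemma}
\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix $\eta>0$ and take $c$ from Lemma \ref{lem:count}. The set $W^s(\sigma)\cap\Lambda$ has entropy zero by Lemma \ref{lem:bowen}. By \eqref{eq:sat}, it therefore suffices to consider points $z\in\SL\setminus W^s(\sigma)$ with $|x_0|\le\frac12$ and $V(z)$ not $h$-traceable. We show that they form a set of entropy at most $h+\eta$.

Sort the points with finitely many $c$-free times by their word up to the last one. By Lemmas \ref{lem:count} and \ref{lem:words}(1), each of these countably many sets has entropy at most $\eta$.

For the other points, let $\tau_1<\tau_2<\cdots$ be the values of $t_n(z)$ at the $c$-free times. Fix a countable base of the space of probability measures that includes the whole space.

\medskip\noindent\textbf{Claim.} There are a set $B$ in this base and a rational $\rho\ge1$ such that $N_c(B,k)\le e^{h\rho k}$ for all large $k$, and
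\begin{equation}\label{eq:claim}
\cE_{\tau_i}(z)\in B\quad\text{and}\quad\tau_{i+1}\ge\rho\tau_i\qquad\text{for infinitely many }i.
\end{equation}

If $\tau_{i+1}/\tau_i$ is unbounded, take $B$ to be the whole space and $\rho>2\log2/(hr_0)$. Suppose now that $s_i=\tau_{i+1}/\tau_i-1$ is bounded. Let $\gamma_i$ be the profile of the excursion between $\tau_i$ and $\tau_{i+1}$. During this excursion the empirical measure describes the curve
\[
b_i(u)=\frac{\cE_{\tau_i}(z)+s_i\gamma_i(u)}{1+s_iu}.
\]
Profiles are $1$-Lipschitz, so every subsequence of $(\cE_{\tau_i}(z),s_i,\gamma_i)$ has a limit point $(\mu,s,\gamma)$. We have $\mu\in\cC_g$ by Lemma \ref{lem:g}(3), and $\gamma\in\Gamma$ if $s>0$. So the limit points of the curves $b_i$ are arcs contained in $V(z)$.

Suppose that all these arcs had capacity at least $h$, and let $\ve>0$. For large $i$, the curve $b_i$ is uniformly $\ve/3$-close to one of them. We can choose large indices $i_1<i_2$ such that $\|b_{i_1}(0)-b_{i_2}(0)\|<\ve/3$ and the curves $b_i$ with $i_1\le i<i_2$ pass within $\ve/3$ of every point of $V(z)$. Since $b_i(1)=b_{i+1}(0)$, the nearby arcs would show that $V(z)$ is $h$-traceable.

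Hence some limit point has $g(\mu)<h(1+s)$. Choose a rational $\rho$ with $g(\mu)<h\rho$ and either $\rho=1$ or $1<\rho<1+s$. Lemma \ref{lem:g}(2) provides $B$, and the claim follows.

\medskip
Fix one of the countably many pairs $(B,\rho)$. Let $i$ be as in \eqref{eq:claim}, and put $k=\lfloor\tau_i\rfloor$. The word of $z$ up to time $\tau_i$ is one of at most $e^{h\rho k}$ words, and no later $c$-free time occurs before flow time $\rho k$. By Lemma \ref{lem:count}, $w_{\rho k}(z)$ lies in a set of at most $Ce^{(h+\eta)\rho k}$ words that does not depend on $z$. Lemma \ref{lem:words}(1) completes the proof.
\end{proof}

\subsection{Proof of the counting lemma}
\begin{proof}[Proof of Lemma \ref{lem:count}]
Partition $[-1,1]\setminus\{0\}$ into the \emph{atoms} $\pm(2^{-d-1},2^{-d}]$, where $d\ge0$ is the \emph{depth}. Let $Z_j$ be the interval of points whose first $j$ iterates visit the same atoms as $x_0,\dots,x_{j-1}$. For $j\ge1$ we have $Z_j\subseteq[-\frac12,\frac12]$. So $j$ is a $c$-free time whenever $|f^j(Z_j)|\ge c$.

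Fix the length $k\le t/r_0$ of $w_t(z)$, which costs a factor $O(1+t)$. We count the sequences of atoms visited by $x_0,\dots,x_{k-1}$. By \eqref{eq:C0}, their depths add up to at most $C_0t$. So at most $C_0t/D$ of them have depth at least $D$. If $D$ is large, there are at most $Ce^{\eta t/3}$ choices for the positions and depths of these visits. Fix one choice.

Let $\mathcal P$ be the finite partition obtained by merging, on each side of $0$, the atoms of depth at least $D$. It remains to count $\mathcal P$-itineraries. Choose $N$ with $3^{1/(r_0N)}\le e^{\eta/3}$. The $\mathcal P$-itineraries of length at most $N$ are constant on the components of the complement of a finite set. Let $c\le\frac12$ be smaller than every gap of that set. Then an interval of length less than $c$ carries at most three itineraries of each length up to $N$.

Reveal the itinerary in consecutive blocks of length $N$, and consider the block that starts at $j<k$. The atoms visited before time $j$ are known, so $Z_j$ is known.
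\begin{itemize}
\item If $j>n$, then $j$ is not $c$-free. So $x_j$ lies in the known interval $f^j(Z_j)$, of length less than $c$.
\item If $j<n$ and $2q^{j-n}<c$, then the word $w$ confines $x_j$ to a known interval of length less than $c$.
\end{itemize}
All but boundedly many blocks fall into one of these cases, and so have at most three possibilities. The remaining blocks have boundedly many. Thus there are at most $Ce^{\eta t/3}$ itineraries.
\end{proof}

\section{Lower bounds for the entropy of saturated sets}

\begin{theorem}\label{thm:lower}
Suppose that $h>0$ and $\cK$ is $h$-traceable, or that $h=0$ and $\cK\subseteq\cC_g$. Then $G_\cK\cap\Trans$ is nonempty and has entropy at least $h$.
\end{theorem}

\subsection{A distribution principle}
\begin{lemma}\label{lem:moran}
Let $\cL_1,\cL_2,\dots$ be families. Let $S_i\uparrow\infty$ bound the time needed to run successively through any loops of $\cL_1,\dots,\cL_i$. Let $Z$ be the set of $z\in\SL$ that run through one loop of each family in turn. Then
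\[
\htop(Z)\ge\liminf_{i\to\infty}\frac1{S_{i+1}}\sum_{j\le i}\log\#\cL_j .
\]
\end{lemma}

\begin{proof}
Let $a>0$ be less than the right side, and give $\prod_j\cL_j$ the uniform product measure. Consider a ball $B_s(\cdot,\ve_0/2)$ with $s$ large and $S_i+1\le s<S_{i+1}+1$. By Lemma \ref{lem:words}(2), all points of $Z$ in this ball use the same first $i$ loops. So the ball determines a cylinder of measure at most $e^{-aS_{i+1}}\le e^{a}e^{-as}$. Every sequence of loops is realized in $Z$. Hence every cover of $Z$ by such balls has $\sum e^{-as}\ge e^{-a}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
\begin{proof}
\textbf{The arcs.} Take cycles of arcs as in the definition of traceability, with $\ve\to0$. If $h=0$, use constant arcs and the connectedness of $\cK$. Pass to a subsequence along which the starting points of the cycles converge, and list the cycles one after another. We obtain arcs $\fa_k\subseteq\cK$, with data $(\mu_k,s_k,\gamma_k)$, such that
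\begin{equation}\label{eq:arcs}
g(\mu_k)\ge h(1+s_k),\qquad\|\fa_k(1)-\mu_{k+1}\|\to0,
\end{equation}
and $\bigcup_{k\ge j}\fa_k([0,1])$ is dense in $\cK$ for every $j$. The $s_k$ are bounded, because $g$ is bounded above.

\medskip
\textbf{Choice of loops.} Let $\cL_k$ be a $(\mu_k,1/k)$-family of time $T_k$ and rate at least $g(\mu_k)-1/k$.

Take a transitive point $z^*\in\SL$ with $|x^*_0|\le\frac12$, and integers $j_k\to\infty$ with $z^*_{j_k}\to z^*$. By Lemma \ref{lem:free}, the segment $(z^*,2j_k)$ is $c$-free for some $c$ depending on $k$. Let $D_k$ be its loop, and let $d_k$ bound the time spent in $D_k$. By \eqref{eq:close}, an orbit that runs through every $D_k$ accumulates on $z^*$, and so is transitive.

Stage $k$ consists of $D_k$, then $N_k$ arbitrary loops from $\cL_k$, then one loop $E_k$. The loop $E_k$ is omitted if $s_k=0$. We choose $N_k$ and $E_k$ inductively. Put $M_k=N_kT_k$, and let $\Pi_k$ be the sum of the time bounds for all loops up to and including $D_k$. We require
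\begin{equation}\label{eq:M}
\Pi_k+d_{k+1}+T_k+T_{k+1}\le M_k/k .
\end{equation}
We also require that every segment running through $E_k$, with starting point $z'$ and duration $\ell$, satisfy
\begin{equation}\label{eq:E}
\|m_{u\ell}(z')-s_kM_k\gamma_k(u)\|\le M_k/k\qquad(0\le u\le1).
\end{equation}

This is possible. If $s_k>0$, there are $c$-excursions, with $c$ fixed, of arbitrarily large duration $\ell'$ and with profile arbitrarily close to $\gamma_k$. They are $c'$-free by Lemma \ref{lem:free}. Let $E_k$ be the loop of one of them, and put $N_k=\lfloor\ell'/(s_kT_k)\rfloor$. For large $\ell'$, \eqref{eq:M} is clear, and \eqref{eq:E} follows from Lemmas \ref{lem:compare} and \ref{lem:loop}.

Let $Z\subseteq\Trans$ be the nonempty set of points of $\SL$ that run through all the stages.

\medskip
\textbf{Inclusion in the saturated set.} Let $z\in Z$. From the end of the $N_k$ loops to the end of $E_k$, \eqref{eq:M} and \eqref{eq:E} give
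\[
m_t(z)=M_k\bigl(\mu_k+s_k\gamma_k(u)\bigr)+O(M_k/k),
\]
with $u$ moving through $[0,1]$. So $\cE_t(z)$ follows $\fa_k$ within $O(1/k)$. Afterwards, while exactly $j<N_{k+1}$ loops of $\cL_{k+1}$ have been completed,
\[
m_t(z)=(1+s_k)M_k\,\fa_k(1)+jT_{k+1}\,\mu_{k+1}+O\bigl((M_k+jT_{k+1})/k\bigr).
\]
So $\cE_t(z)$ stays within $O(1/k)$ of the line segment from $\fa_k(1)$ to $\mu_{k+1}$, whose length tends to zero. Hence $V(z)=\cK$.

\medskip
\textbf{The entropy estimate.} Assume $h>0$, and apply Lemma \ref{lem:moran}, regarding $D_k$ and $E_k$ as families with one element. Stop at any loop by which the $N_k$ loops of stage $k$, and exactly $j<N_{k+1}$ loops of $\cL_{k+1}$, have been completed. Put $R=(1+s_k)M_k+jT_{k+1}$. By \eqref{eq:arcs}, the sum of the logarithms so far is at least $(h-1/k)R$. By \eqref{eq:M} and \eqref{eq:E}, the next loop ends by time $(1+O(1/k))R$. Thus $\htop(Z)\ge h$.
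\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}, and level sets}

\subsection{Closing at closest returns}
\begin{lemma}\label{lem:closing}
Consider segments $(z,n)$ with $|x_n|\le|x_j|$ for all $j<n$. As their durations tend to infinity, their empirical measures accumulate only on $\cC_g$. Moreover, $V(z)\cap\cC_g\ne\emptyset$ for every $z\in\Lambda\setminus W^s(\sigma)$.
\end{lemma}

\begin{proof}
By \eqref{eq:power} there is $\delta_0\in(0,\frac1{10})$ such that $f'\ge6$ on $0<|x|\le9\delta_0$, and $1-|f(x)|\ge6\delta$ whenever $|x|\ge\delta$ and $\delta\le\delta_0$.

First consider indices $a<b$ with
\begin{equation}\label{eq:record}
\delta:=|x_a|\le\delta_0,\qquad|x_j|\ge\delta\quad(a\le j<b),\qquad|x_b|\le\delta .
\end{equation}
We show that a closed periodic segment shadows $(z_a,b-a)$. For $a\le j<b$, let $I_j$ be the closed interval centered at $x_j$ of radius $\min(3\delta,|x_j|/2)$. It lies in $[-1,1]\setminus\{0\}$ by the choice of $\delta_0$.

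The image $f(I_j)$ contains $[x_{j+1}-3\delta,x_{j+1}+3\delta]$. If $|x_j|\ge6\delta$, this follows from $f'>1$. Otherwise the radius is at least $\delta/2$ and $f'\ge6$ on $I_j$. Hence $f(I_j)\supseteq I_{j+1}$ for $j<b-1$, and $f(I_{b-1})\supseteq[-2\delta,2\delta]\supseteq I_a$. So $f^{b-a}$ has a fixed point whose orbit visits $I_a,\dots,I_{b-1}$. Above it lies a fixed point of $P^{b-a}$, as required.

Now fix $\ve>0$. Choose $\delta_1\le\delta_0$ such that $\ve r\ge C_\ve$ on $\{|x|\le\delta_1\}$, with $C_\ve$ from Lemma \ref{lem:compare}. Given $(z,n)$ as in the statement, let $a$ be the first index with $|x_a|\le\delta_1$, or $a=n$ if there is none before $n$.

From $a$ on, cut the segment each time $|x_j|$ is at most its value at the previous cut. The last cut is at $n$, and each piece satisfies \eqref{eq:record}. By Lemma \ref{lem:compare}, a piece of duration $t$ has measure within $4\ve t$ of a multiple of a periodic measure.

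The part before $a$, with its first return removed, is $c$-free for some $c=c(\delta_1)$, by Lemma \ref{lem:free}. By Lemma \ref{lem:g}(3), if that part has duration $t$, its measure is within $\ve t+O(1)$ of the cone $\mathbb R_+\cC_g$. This cone is convex and contains the periodic measures. Adding up the pieces and letting $\ve\to0$ proves the first assertion.

For the second, we may assume $z\in\SL$. If $\inf_j|x_j|=0$, apply the first assertion at the closest returns. Otherwise apply Lemmas \ref{lem:free} and \ref{lem:g}(3) to $z_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
\begin{proposition}\label{prop:g}
We have $\cC_g=\cC$, and $g=h^*$ on $\cC$.
\end{proposition}

\begin{proof}
Let $\cL$ be a $(\mu,\ve)$-family with $\ve<\frac12$, and let $Z$ be the set of points that run through loops of $\cL$ forever. By Lemma \ref{lem:moran}, $\htop(Z)$ is at least the rate of $\cL$ divided by $1+\ve$. Orbits in $Z$ have bounded return times. So their limit measures lie in $\Mreg$, and they are within $2\ve$ of $\mu$. By Lemma \ref{lem:bowen}, the supremum of the entropies of these measures is at least $\htop(Z)$. Hence $\cC_g\subseteq\cC$ and $g\le h^*$ on $\cC_g$.

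Conversely, let $\nu\in\Mreg$ be ergodic. Applying Lemma \ref{lem:closing} to a generic point gives $\nu\in\cC_g$. If $h>g(\nu)$, then $\{\nu\}$ is not $h$-traceable. So $h_\nu\le\htop(G_\nu)\le h$ by Lemma \ref{lem:bowen} and Theorem \ref{thm:upper}. Thus $g(\nu)\ge h_\nu$.

The function $g$ is concave and upper semicontinuous on the compact convex set $\cC_g$. Jensen's inequality and the ergodic decomposition therefore give $g(\nu)\ge h_\nu$ for all $\nu\in\Mreg$. By upper semicontinuity, $\cC\subseteq\cC_g$ and $g\ge h^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Theorem \ref{thm:upper} gives $\htop(G_\cK)\le\cH(\cK)$, and Theorem \ref{thm:lower} gives $\htop(G_\cK\cap\Trans)\ge\cH(\cK)$. The set $G_\cK\cap\Trans$ is invariant, and each of its orbits meets $U$. By \eqref{eq:sat}, intersecting it with $U$ changes neither its entropy nor its nonemptiness. This proves the main formula.

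Item (1) follows from Theorem \ref{thm:lower} and Lemma \ref{lem:closing}. Item (2) follows from (1), since among the arcs contained in $\{\mu\}$ the constant one has the largest capacity. Finally, constant arcs and Lemma \ref{lem:bowen} show that
\begin{equation}\label{eq:sandwich}
\inf_{\mu\in\cK}h^*(\mu)\le\cH(\cK)\le\inf_{\mu\in\cK}h_\mu\qquad\text{if }\cK\subseteq\cC .
\end{equation}
Since $h^*(\mu)\ge h_\mu$ on $\Mreg$, item (3) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
By (L1), the empirical measures of orbit pieces whose durations tend to infinity converge to $\delta_\sigma$ exactly when the number of returns per unit time tends to zero. So (d) fails if and only if there is $L$ with
\begin{equation}\label{eq:linear}
t_n(z^+)\le Ln\quad\text{and}\quad t_n(z^-)\le Ln\qquad\text{for all }n\ge1 .
\end{equation}
By (L2), this is also the negation of (e).

\begin{proposition}\label{prop:crit}
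We have $\delta_\sigma\notin\cC$ if and only if \eqref{eq:linear} holds for some $L$. In that case there is $\Theta$ such that
\begin{equation}\label{eq:Theta}
t_n(z)\le\Theta n\qquad\text{for every segment $(z,n)$ with }x_n=0 .
\end{equation}
\end{proposition}

\begin{proof}
We give the estimates for $z^+$; those for $z^-$ are the same. Write $v_j=f^j(-1)$.

\medskip
\textbf{Suppose that \eqref{eq:linear} holds.} This direction follows the argument of \cite{PP}. Let $x_0>0$ be small and put $T=r(z)$. By \eqref{eq:power}, $|x_1-v_0|\le e^{-|\lambda_2|T/2}$. If $(z_1,j)$ shadows $(z^+,j)$, then \eqref{eq:C0} gives
\[
|x_{j+1}-v_j|\le e^{-|\lambda_2|T/2+C_0Lj},\qquad|v_j|\ge e^{-C_0L(j+1)} .
\]
Put $k=|\lambda_2|/(8C_0L)$. By induction, $(z_1,p)$ shadows $(z^+,p)$ for $p=\lfloor kT\rfloor$, provided $T$ exceeds some $R$. These $p+1$ returns take time at most $T+C_0Lp\le(k^{-1}+C_0L)(p+1)$.

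Read a periodic orbit forward, cutting it into such blocks and single returns of time at most $R$. This shows that the number of returns per unit time is bounded below, uniformly over periodic orbits. By Lemma \ref{lem:g}(4) and Proposition \ref{prop:g}, $\delta_\sigma\notin\cC$.

\medskip
\textbf{Suppose that $\delta_\sigma\notin\cC$.} If \eqref{eq:Theta} failed for every $\Theta$, there would be segments ending on $l$ whose empirical measures converge to $\delta_\sigma$. This contradicts Lemma \ref{lem:closing}. So \eqref{eq:Theta} holds.

\emph{Step 1: there is $C$ with $|v_{n-1}|\ge e^{-Cn}$ for all $n\geq1$.} We argue by induction, so that $v_{n-1}$ is defined. Let $N(\ve)$ be the least $k$ with $0\in f^k((0,\ve))$, and put $A=C_0\Theta$. By \eqref{eq:Theta}, \eqref{eq:C0} and expansion,
\begin{equation}\label{eq:N}
\frac{\log(1/\ve)}{A}\le N(\ve)\le\frac{\log(2/\ve)}{\log q}.
\end{equation}
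Fix $b\in(\alpha,1)$. By \eqref{eq:power} there is $\ve_1<1$ with $f(\ve)+1\ge\ve^b$ for $\ve\le\ve_1$. We claim that
\begin{equation}\label{eq:rec}
N(\ve)\le n+N(\ve^b)\qquad\text{whenever }|v_{n-1}|<\ve\le\ve_1 .
\end{equation}
We may assume $N(\ve)>n$. Then $f^n((0,\ve))$ is an interval that avoids $0$, has left endpoint $v_{n-1}$, and has length at least $\ve^b>|v_{n-1}|$. So $v_{n-1}\ge0$ and
\[
(0,\ve^b)\subseteq(0,\ve)\cup f^n((0,\ve)).
\]
This gives $N(\ve^b)\ge N(\ve)-n$, which is \eqref{eq:rec}.

Fix $m$ with $Ab^m\le\frac12\log q$, and let $|v_{n-1}|<\ve<1$. If $\ve^{b^m}>\ve_1$, then $\log(1/\ve)$ is bounded by a constant. Otherwise apply \eqref{eq:rec} $m$ times and use \eqref{eq:N}:
\[
\frac{\log(1/\ve)}A\le mn+\frac{b^m\log(1/\ve)+\log2}{\log q}.
\]
Hence $\log(1/\ve)\le2A(mn+2)$. Letting $\ve$ decrease to $|v_{n-1}|$ proves Step 1.

\emph{Step 2.} Let $J$ be the maximal interval with left endpoint $-1$ on which $f^j(x)/v_j\in(\frac12,2)$ for all $j<n$. By maximality, $|f^j(J)|\ge|v_j|/2$ for some $j<n$. So $|f^n(J)|\ge e^{-Cn}/2$ by Step 1. By expansion, some point of $J$ hits $0$ after $n+k$ iterates, with $k=O(n)$. The orbit of a point of $\SL$ above it shadows $(z^+,n)$. Now \eqref{eq:C0} and \eqref{eq:Theta} give $t_n(z^+)\le C_0\Theta(n+k)=O(n)$.
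\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:crit}, each of (d) and (e) is equivalent to $\delta_\sigma\in\cC$. Every invariant measure has the form $\mu=\theta\delta_\sigma+(1-\theta)\nu$ with $\nu\in\Mreg$.

Suppose that $\delta_\sigma\in\cC$. Then $\cC=\M(\Phi,\Lambda)$ by convexity. This gives (c) by Lemma \ref{lem:g}(4), and (b) by Theorem \ref{thm:A}(1). By concavity, $h^*(\mu)\ge(1-\theta)h_\nu=h_\mu$. So (a) follows from \eqref{eq:sandwich}.

Suppose that $\delta_\sigma\notin\cC$. Then (c) fails. A Lorenz attractor has positive entropy, so there is $\nu\in\Mreg$ with $h_\nu>0$. For $\theta<1$ close to $1$, the measure $\mu$ lies outside the closed set $\cC$. Then $h_\mu>0$ and $G_\mu=\emptyset$, so (a) and (b) fail.
\end{proof}

\subsection{Level sets of Birkhoff averages}
For $\varphi\in C(\Lambda)$, let $R_\varphi(a)$ be the set of $z$ with $\int\varphi\,d\cE_t(z)\to a$. The entropy of these sets was computed in \cite{STVW} for generic attractors. Our bounds give it for all attractors and all $a$.

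\begin{corollary}
Let $\cC_a=\{\mu\in\cC:\int\varphi\,d\mu=a\}$. If $\cC_a=\emptyset$, then $R_\varphi(a)\subseteq W^s(\sigma)$. Otherwise $R_\varphi(a)$ is dense in $\Lambda$ and $\htop(R_\varphi(a))=\max_{\mu\in\cC_a}h^*(\mu)$.
\end{corollary}

\begin{proof}
The first claim follows from Lemma \ref{lem:closing}. Density and the lower bound follow from Theorem \ref{thm:A}, since $G_\mu\subseteq R_\varphi(a)$ for $\mu\in\cC_a$. If $z\in R_\varphi(a)$, every arc in $V(z)$ starts in $\cC_a$. So $V(z)$ is not $h$-traceable for $h>\max_{\cC_a}h^*$, and Theorem \ref{thm:upper} applies.
\end{proof}

\section{Proofs of Theorems \ref{thm:C} and \ref{thm:D}}

\subsection{Slowly recurrent separatrices}
Assume that $V(z^+)\cup V(z^-)\subseteq\Mreg$. Then \eqref{eq:linear} and \eqref{eq:Theta} hold. Moreover,
\begin{equation}\label{eq:slow}
r(P^jz^\pm)=o\bigl(t_j(z^\pm)\bigr)\qquad(j\to\infty),
\end{equation}
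since otherwise some limit measure would have an atom at $\sigma$. Every $\zeta\in\cZ$ is an average of the measures $\zeta_\xi$, so $\zeta(\{\sigma\})=1$.

Fix $\ve\in(0,1)$. For $z\in\SL$ with $\pm x>0$, put $T=\bigl|\log|x|\bigr|/\lambda_3$. Let $p$ be the largest integer with
\[
(f^p)'(\mp1)\le e^{(1-\ve)|\lambda_2|T}.
\]
We call $(z,p+1)$ the \emph{bound block} of $z$.

\begin{lemma}\label{lem:block}
If $T$ is large enough, depending on $\ve$, then $(z_1,p)$ shadows $(z^\pm,p)$. The measure of the bound block is then within $C\ve T$ of $T\zeta_\xi$ for some $\xi\in V(z^\pm)$, where $C$ does not depend on $\ve$. Moreover, $\cZ\subseteq\mathbb R_+\cC$.
\end{lemma}

\begin{proof}
Take $x>0$, and write $v_j=f^j(-1)$. Since $f'\ge q$, we have $p=O(T)$ and hence $t_p(z^+)=O(T)$. By \eqref{eq:slow} and \eqref{eq:C0}, both $|v_j|$ and $f'(v_j)$ equal $e^{o(T)}$, uniformly in $j\le p$. In particular,
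\begin{equation}\label{eq:deriv}
(f^p)'(-1)=e^{(1-\ve)|\lambda_2|T+o(T)} .
\end{equation}

Suppose that the points of $f((0,x])$ shadow $z^+$ for $j\le p$ returns. By (L3) and Lemma \ref{lem:compare}, $(f^j)'=e^{o(T)}(f^j)'(-1)$ on this interval. By \eqref{eq:power}, the interval has length $e^{-|\lambda_2|T+o(T)}$. So $f^{j+1}((0,x])$ is an interval adjacent to $v_j$ of length at most $e^{-\ve|\lambda_2|T+o(T)}<|v_j|/2$. By induction, the shadowing lasts for $p$ returns.

The measure $\cE_{t_p(z^+)}(z^+)$ is within $o(1)$ of some $\xi\in V(z^+)$. By (L3) and \eqref{eq:deriv}, $\chi(\xi)\,t_p(z^+)=(1-\ve)|\lambda_2|T+o(T)$. The first return has measure $T\delta_\sigma+o(T)$. So by Lemma \ref{lem:compare}, the bound block has measure
\begin{equation}\label{eq:blockmeasure}
T\Bigl(\delta_\sigma+(1-\ve)\frac{|\lambda_2|}{\chi(\xi)}\,\xi\Bigr)+o(T)=T\zeta_\xi+O(\ve T).
\end{equation}
The same holds for the first $p+1$ returns of any point with abscissa in $[x/2,x]$.

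Every large $p$ occurs for some $x$. So by \eqref{eq:slow}, any given $\xi\in V(z^+)$ occurs in \eqref{eq:blockmeasure} along a sequence $T\to\infty$. By \eqref{eq:power} and \eqref{eq:deriv}, the interval $f^{p+1}([x/2,x])$ has length $e^{-\ve|\lambda_2|T+o(T)}$. One of its points therefore hits $0$ within $O(\ve T)$ further returns, and these take time $O(\ve T)$ by \eqref{eq:Theta}. We obtain a segment ending on $l$ with measure $T\zeta_\xi+O(\ve T)$. Apply Lemma \ref{lem:closing} and let $\ve\to0$. This gives $\zeta_\xi\in\mathbb R_+\cC$, which is a closed convex cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $\theta\zeta\le\mu$ with $\zeta\in\cZ$. Then $\mu-\theta\zeta$ is invariant and has no atom at $\sigma$. By Lemma \ref{lem:block} and concavity, $\mu\in\cC$ and
\[
h^*(\mu)\ge h_{\mu-\theta\zeta}=h_\mu-\theta h_\zeta .
\]
By Theorem \ref{thm:A}(2), it remains to show that each $\mu\in\cC$ can be written as $\nu+\theta\zeta$ with $\zeta\in\cZ$, $\nu\ge0$ and $g(\mu)\le h_\nu$.

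\medskip
\textbf{Deleting the bound blocks.} Concatenate many loops of a $(\mu,1/k)$-family of nearly maximal rate. This gives a set $W_k$ of segments with distinct words of equal length, and a time $T_k\to\infty$, such that:
\begin{itemize}
\item $\log\#W_k\ge T_k(g(\mu)-1/k)$;
\item each segment has measure within $T_k/k$ of $T_k\mu$;
\item all return times are at most $T_k/k$.
\end{itemize}
Fix $\ve$, and take $R\ge1/\ve$ so large that Lemma \ref{lem:block} applies when $T\geq R$. Read each segment forward. Whenever a return with $T\ge R$ is met, delete its bound block and continue after it. The last block may be incomplete, but its duration is $O(T_k/k)$.

There are $O(T_k/R)$ blocks. So for large $R$ there are at most $e^{\ve T_k}$ choices for their positions, lengths and signs. Keep only the segments with the most frequent choice. The word of a block is determined by its sign and length. Hence the \emph{reduced words}, formed by the remaining letters, are still distinct.

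Let $m'$ be the measure of the remaining part. Pass to a subsequence in $k$, and to subsets of $W_k$ of proportion at least $e^{-o(T_k)}$. We may then assume that $m'/T_k\to\nu_\ve$, uniformly over $W_k$.

We have $\nu_\ve\le\mu$. Also $\nu_\ve$ vanishes near $\sigma$, because the remaining return times are bounded. So $\nu_\ve\le\mu-\theta\delta_\sigma$. By Lemma \ref{lem:block}, $\mu-\nu_\ve$ is within $O(\ve)$ of $\mathbb R_+\cZ$.

Let $\nu$ be a limit point of $\nu_\ve$ as $\ve\to0$. Then $\nu(\{\sigma\})=0$ and $\mu-\nu\in\mathbb R_+\cZ$. Comparing the atoms at $\sigma$ gives $\mu=\nu+\theta\zeta$ with $\zeta\in\cZ$. In particular, $\nu$ is invariant.

\medskip
\textbf{Counting the reduced words.} A diagonal choice gives a sequence $T\to\infty$ with at least $e^{T(g(\mu)-o(1))}$ reduced words for each $T$. Each reduced word comes from $o(T)$ segments whose measures add up to $T\nu+o(T)$.

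Let $\nu_\Sigma$ be the finite $P$-invariant measure that $\nu$ induces on $\SL$. For a word $u$ of length $\ell$, let $\Sigma_u\subseteq\SL$ be the set of points whose sign sequence begins with $u$. The boundary in $\Lambda$ of the flow box $\phi_{[0,r_0/2]}\Sigma_u$ lies in the union of two cross-sections and $W^s(\sigma)$. So this boundary is $\nu$-null. Hence $u$ occurs $T\nu_\Sigma(\Sigma_u)+o(T)$ times in each reduced word.

By the standard count of words with given block frequencies, the number of reduced words is at most $\exp\bigl(T(H_\ell/\ell+o(1))\bigr)$, where
\[
H_\ell=-\sum_{|u|=\ell}\nu_\Sigma(\Sigma_u)\log\frac{\nu_\Sigma(\Sigma_u)}{\nu_\Sigma(\SL)}
\]
and $H_\ell=0$ if $\nu=0$. Abramov's formula \cite{Abramov} gives $\lim_\ell H_\ell/\ell\le h_\nu$. Therefore $g(\mu)\le h_\nu$.
\end{proof}

\subsection{The model family}
\begin{proof}[Proof of Theorem \ref{thm:D}]
Put $c_n(\beta)=f_\beta^n(1)$. Since $f_\beta$ is odd, condition (e) depends only on this orbit. We have $f_\beta'\ge1.7$, $c_0=1$ and $c_1>0$. Wherever $c_0,\dots,c_{n-1}\neq0$, the chain rule gives
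\begin{equation}\label{eq:transv}
\frac{\partial_\beta c_n}{(f_\beta^{n-1})'(c_1)}=\sum_{j=0}^{n-1}\frac{\sgn(c_j)|c_j|^\alpha}{(f_\beta^j)'(c_1)}\ge1-\sum_{j\ge2}1.7^{-j}>0.15 .
\end{equation}
By induction, removing finitely many parameters leaves at most $2^n$ intervals, on each of which $c_n$ is increasing with values in $(-1,1)$.

\medskip
(1) By \eqref{eq:transv}, the set where $(f_\beta^{n-1})'(c_1)\ge3^n$ has Lebesgue measure at most $14\,(2/3)^n$. By the Borel--Cantelli lemma, for almost every $\beta$ the orbit avoids $0$ and $\log(f_\beta^n)'(c_1)=O(n)$. Since $\log f'_\beta(x)=\log(\alpha\beta)+(1-\alpha)\bigl|\log|x|\bigr|$, condition (e) fails for these $\beta$.

On the other hand, \eqref{eq:transv} shows that the parameters at which some $c_n$ vanishes are dense. For each $L$, such a parameter has a neighborhood on which $\prod_{j<n}|c_j|<e^{-Ln}$ for some $n$. So (e) holds on a residual set. Theorem \ref{thm:B} now gives (1).

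\medskip
(2) Consider the subshift of sign sequences with no three equal consecutive signs. Choose a sequence $\omega$ in it that starts with $+$ and is generic for an ergodic measure of positive entropy. The map $f_2$ has two full branches, so this subshift codes a compact expanding set that avoids $0$ and $\pm1$. That set persists for $\beta$ near $2$. So on some interval $[\beta_0,2]$ with $1.8<\beta_0<2$, there is a continuous point $p(\beta)\in(0,1)$ with sign sequence $\omega$, whose orbit stays away from $0$.

Let $n$ be the first index with $c_n(\beta_0)\le0$. It exists because $f_{\beta_0}(x)\le x-(2-\beta_0)$ on $(0,1]$. For $x>0$, $f_\beta(x)$ increases in both $x$ and $\beta$. Hence $c_n$ is continuous on $[\beta_0,2]$. Since $c_n(2)=1$, there is $\beta\in(\beta_0,2)$ with $c_n(\beta)=p(\beta)$.

For this $\beta$, both separatrices have bounded return times, and their sign sequences end with $\omega$ and $-\omega$. So every $\xi\in V(z^+)\cup V(z^-)$ lies in $\Mreg$, and has positive entropy by Abramov's formula.

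Choose such a $\xi$ with $\chi(\xi)$ maximal, and put $\mu=\zeta_\xi/\|\zeta_\xi\|$. Then $h_\mu>0$. Also $\mu\in\cC$ by Lemma \ref{lem:block}, so $G_\mu$ is dense by Theorem \ref{thm:A}(1). The measure $\zeta_\xi$ has the least mass in $\cZ$, and $\theta=1/\|\zeta_\xi\|$. So $\theta\zeta\le\mu$ with $\zeta\in\cZ$ forces $\theta\zeta=\mu$. Theorem \ref{thm:C} gives $\htop(G_\mu)=0$.
\end{proof}

\end{document}
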